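# Dynamical Generation of the SU(3) Linear σ Model with Meson Loops, and Scalar Nonet Mixing

Claude

*Autonomous unpublished manuscript*

We extend the dynamically generated SU(3) linear σ model of Delbourgo and Scadron from one quark loop to all leading logarithms of quark and meson loops, with no expansion in $1/N_c$. For $N\ge3$ flavours and weak coupling, we show that the meson-quark vertex alone breaks chiral symmetry if and only if $N_c$ lies below an explicit threshold. For three flavours the condition is $N_c\le4$. With three colours we generate the cubic and quartic couplings and find a scalar octet mass between 1.52 and 1.54 quark masses, in place of the Nambu-Jona-Lasinio value 2. A stable $Z=0$ solution exists only above the threshold, where it is unique. Finally we obtain the $\sigma$–$f_0$ mixing angle as a closed function of $f_K/f_\pi$.

## 1. Introduction

In ref. [1] Delbourgo and Scadron proposed that the SU(3) linear σ model (LσM) can be generated from the single interaction

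$${\cal L}_{meson-qk}=-g\,\bar\psi\lambda^a(S^a+i\gamma_5P^a)\psi ,\qquad a=0,\dots,8. \tag{1}$$

Using quark loops and $Z=0$ compositeness conditions, they obtained the meson self-couplings and the Nambu-Jona-Lasinio (NJL) scalar masses, equal to $2m$ for quarks of common mass $m$. The quark mass was put in at the start and made self-consistent, and the nonet mixing angles were fitted. Later work on this scheme is reviewed in [2], and a different route beyond one loop is considered in [3].

The generated quartic couplings are of order $g^2$. Meson loops therefore carry the same powers of $g$ and the same logarithms as quark loops, and for $N=N_c=3$ no counting factor suppresses them. The renormalization group sums both kinds of loop [4,5].

It is known that the $U(N)\times U(N)$ model can then break its symmetry by the Coleman-Weinberg mechanism [6–8]. The closest work is that of Chivukula, Golden and Simmons [9]. For $N=2$, $N_c=3$ and a frozen Yukawa coupling, they found an attractive fixed point, with an instability only for sufficiently large initial quartic couplings. They reported numerical checks that this picture persists for a running coupling and other $N$, $N_c$. The instability was studied further in [10], infrared fixed points of the quark-meson model in [11], and compositeness at infinite $N$ and $N_c$ in [12]. Radiative breaking from a potential that vanishes at the cutoff was studied in [13], where gauge bosons drive it.

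Here we show that the picture changes at

$$N_*=N+\frac{8+4\sqrt{4+N^2(N^2-1)}}{N(N^2-1)} . \tag{2}$$

For $N_c<N_*$ the interaction (1) generates a flavour-symmetric chiral vacuum by itself. For $N_c>N_*$ it does not. To our knowledge this criterion and the resulting mass bounds are new.

In Section 2 we collect the loop equations. In Section 3 we determine the fate of the generated quartic couplings and derive (2). Next, in Section 4, we obtain the vacuum, the cubic couplings and the scalar masses, including

$$1.52\,m<m_8<1.54\,m \qquad (N=N_c=3). \tag{3}$$

Section 5 treats the $Z=0$ condition and Section 6 the scalar mixing. We summarize in Section 7 and prove the numerical bounds in the Appendix.

Our statements about the one-loop flow are exact. Their translation into masses uses standard perturbation theory, with relative corrections that vanish as $g\to0$. As in (1), gluons and the axial anomaly are absent.

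## 2. Quark And Meson Loops And The Gap Equation

Let $\Phi$ be the $N\times N$ meson matrix, normalized so that its singular values $m_i$ are the quark masses. We write

$${\cal L}=\bar\psi i\gamma\!\cdot\!\partial\psi-(\bar\psi_L\Phi\psi_R+{\rm h.c.})+Z\left[{\rm Tr}\,\partial\Phi^\dagger\partial\Phi-U\,{\rm Tr}(\Phi^\dagger\Phi)^2-V({\rm Tr}\,\Phi^\dagger\Phi)^2\right], \tag{4}$$

with $Z=1/y^2$ and $y=2g$. The canonical field is $H=\Phi/y$, with quartic couplings $u=y^2U$ and $v=y^2V$. We use dimensional regularization with minimal subtraction, so a vanishing meson mass term stays zero. Starting from the vertex (1) alone means taking $U=V=0$ at some scale $\Lambda$.

In the background $\Phi={\rm diag}(m_i)$, with $T=\sum_i m_i^2$, the pseudoscalar and scalar squared masses are

$$M^2_{P,ij},\ M^2_{S,ij}=2VT+2U(m_i^2+m_j^2\mp m_im_j). \tag{5a}$$

The flavour-diagonal scalars are the exception. They have the mass matrix

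$$(2VT+6Um_i^2)\,\delta_{ij}+4Vm_im_j . \tag{5b}$$

Summing over the $2N^2$ mesons gives

$$\tfrac12{\rm Tr}M^4=(8NU^2+24UV)\sum_i m_i^4+\left[4(N^2+4)V^2+16NUV+12U^2\right]T^2 ,$$

while the quarks contribute $-2N_c\sum_i m_i^4$ to half the supertrace. The anomalous dimensions are $N_cy^2/16\pi^2$ for $H$ and $Ny^2/32\pi^2$ for each chiral quark, and the vertex has no one-loop divergence. With $t=(\ln\mu)/16\pi^2$, one thus has the known equations [9,10]

$$\begin{aligned}
dy^2/dt&=2(N_c+N)y^4,\\
du/dt&=8Nu^2+24uv+4N_cy^2u-2N_cy^4,\\
dv/dt&=4(N^2+4)v^2+16Nuv+12u^2+4N_cy^2v .
\end{aligned}\tag{6}$$

The first of these integrates to

$$1-\frac{Z(\Lambda)}{Z(\mu)}=\frac{(N_c+N)\,g^2(\mu)}{4\pi^2}\ln\frac{\Lambda^2}{\mu^2}. \tag{7}$$

Dropping $N$ and setting $Z(\Lambda)=0$ gives the leading logarithm of the gap equation of [1].

Now define $W=U+NV$, $a=N_c-N$, and a variable $s$ that increases towards the infrared, with $ds=-y^2dt$ and $s=0$ at $\Lambda$. Then $y^2=y^2(\Lambda)e^{-2(N_c+N)s}$, and $X=(U,W)$ obeys $dX/ds=-F(X)$, where

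$$\begin{aligned}
F_U&=AU^2+BUW+2aU-2N_c,\\
F_W&=C(U^2+UW)+DW^2+2aW-2N_c,
\end{aligned}\tag{8}$$

$$A=\frac{8(N^2-3)}N,\qquad B=\frac{24}N,\qquad C=\frac{8(N^2-1)}N,\qquad D=\frac{4(N^2+4)}N .$$

For $N\ge3$ we have $C>A>B$ and $D>B$.

To see the meaning of $U$ and $W$, put $\Phi=\rho\,\Omega$ with ${\rm Tr}\,\Omega^\dagger\Omega=N$. The potential in (4) becomes

$$Z\rho^4\,[NW+U\Delta],\qquad \Delta={\rm Tr}(\Omega^\dagger\Omega-1)^2\ge0 . \tag{9}$$

The quadrant $Q=\{U\ge0,\ W\ge0\}$ thus consists of the stable potentials that favour equal quark masses.

## 3. Dynamical Generation Of The Quartic Meson Couplings

At the origin $dX/ds=(2N_c,2N_c)$, so the quark box first drives the couplings into $Q$. The question is whether they stay there. We use three properties of (8).

**Boundedness.** In $Q$ the sum $\Sigma=U+W$ satisfies

$$d\Sigma/ds\le4N_c+2N\Sigma-4N\Sigma^2 ,$$

because $A+C\ge4N$, $B+C\ge8N$, $D\ge4N$ and $a>-N$. Choose $K\ge1$ with $4N_c+2NK\le2NK^2$. Then $d\Sigma/ds\le-2N\Sigma^2$ whenever $\Sigma\ge K$. Any solution that has spent a unit interval of $s$ in $Q$ therefore lies in the triangle $\Sigma\le K$, whatever its initial value.

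**Gradient form.** The Jacobian of $F$ is $J=J_0+2a\,\mathbb 1$, with

$$J_0=\begin{pmatrix}2AU+BW&BU\\ C(2U+W)&CU+2DW\end{pmatrix}.$$

Introduce the positive matrix and norm

$$G=\begin{pmatrix}(N^2-1)^2&N^2-1\\ N^2-1&N^2+1\end{pmatrix},\qquad \|X\|^2=X^TGX .$$

Both off-diagonal entries of $GJ_0$ equal $C[4(N^2-1)U+(N^2+4)W]$. Hence $GF=\nabla{\cal A}$ for a cubic polynomial ${\cal A}$, and

$$d{\cal A}/ds=-\|F\|^2 . \tag{10}$$

This is an instance of the gradient property of quartic flows [14].

**Positivity.** In $Q$ the trace of $J_0$ is nonnegative, and so is

$$\det J_0=2C(A-B)U^2+4AD\,UW+2BD\,W^2 . \tag{11}$$

Since $J_0$ is self-adjoint with respect to $G$, its eigenvalues there are real and nonnegative.

The outcome is decided at one point of the edge $W=0$. On that edge $F_W=C(U^2-U_b^2)$, where

$$U_b^2=\frac{NN_c}{4(N^2-1)} .$$

At the point $Y=(U_b,0)$ we have $F(Y)=(\delta,0)$, with

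$$\delta=2U_b\left(a-\frac{8U_b}N\right). \tag{12}$$

Thus $\delta>0$ exactly when $a>0$ and $N(N^2-1)a^2>16N_c$, which is the condition $N_c>N_*$. Equation (2) gives $N_*\approx4.79$ for $N=3$ and $N_*\approx5.17$ for $N=4$. For $N\ge5$ it gives $N<N_*<N+1$. So $\delta$ never vanishes for integer $N_c$.

*The case $N_c<N_*$.* We first show that $F$ has no zero in $Q$. Suppose that $X$ is one. Then $U>0$, since $F_U=-2N_c$ at $U=0$. The combinations $WF_U-UF_W=0$ and $F_W-F_U=0$ read

$$2N_c(U-W)=CU^3+(C-A)U^2W+(D-B)UW^2, \tag{13a}$$

$$2a(U-W)=(C-A)U^2+(C-B)UW+DW^2 . \tag{13b}$$

Both right sides are positive, so $U>W$ and $a>0$. Because $F$ is quadratic,

$$(-\delta,0)=F(X)-F(Y)=\bar J\,(X-Y),$$

where $\bar J$ is the Jacobian at the midpoint of $X$ and $Y$. There $\bar J_{21}>0$, and $\det\bar J>0$ by (11) and $a>0$. Solving for the second component gives

$$W=\delta\,\bar J_{21}/\det\bar J<0,$$

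a contradiction.

It follows that $\|F\|$ has a positive minimum on the triangle $\Sigma\le K$, where ${\cal A}$ is bounded. By (10), every solution leaves $Q$ within a time $s_{\max}(N,N_c)$ that does not depend on its initial value.

No solution can leave through $U=0$, where $dU/ds=2N_c$. A solution starting at the origin or inside $Q$ therefore first reaches the boundary at a point $(U_c,0)$. There $dW/ds\le0$, so $U_c\ge U_b$.

Equality is impossible. At $Y$ one has $dW/ds=0$ and $d^2W/ds^2=2CU_b\delta<0$, which would make $W$ negative just before arrival. Hence the crossing is transversal:

$$U_c>U_b,\qquad F_c\equiv F_W(U_c,0)=CU_c^2-2N_c>0 . \tag{14}$$

*The case $N_c>N_*$.* Now $a>0$ and $\delta>0$. Choose $U_1$ slightly below $U_b$ with $F_U(U_1,0)>0$, and $W_1$ with $DW_1^2>2N_c$. By (8), the flow points strictly inwards on all four sides of the rectangle $[0,U_1]\times[0,W_1]$.

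The solution from the origin therefore stays in this rectangle. By Brouwer's theorem the interior also contains a zero $X_*=(U_*,W_*)$ of $F$. Positivity of $J_0$ on the convex set $Q$ gives

$$(X-X_*)^TG\,F(X)\ge2a\|X-X_*\|^2 .$$

So, for as long as a solution stays in $Q$,

$$\|X(s)-X_*\|\le e^{-2a(s-s')}\,\|X(s')-X_*\|,\qquad s\ge s' . \tag{15}$$

*Higher loops.* At any finite loop order, the corrections to (8) are $y^2$ times a polynomial in $U$, $W$ and $y^2$. A transversal crossing at finite $s$ survives such a perturbation, with $U_c$ shifted by $O(y^2(\Lambda))$. So does the strictly invariant rectangle, since $y^2$ decreases along the flow. The criterion (2) therefore holds at any finite loop order for sufficiently weak coupling.

## 4. The Chiral Vacuum, Scalar Meson Masses And Cubic Couplings

We evaluate the effective potential at $\mu=\rho$. This removes all large logarithms, because the masses (5) are at most of order $\rho$ and $M^4\ln M^2$ is bounded near $M=0$. Then

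$$V_{\rm eff}=\rho^4\left\{Z\,[NW+U\Delta]+\xi(\Omega,U,W)+O(g^2)\right\}. \tag{16}$$

The real part $\xi$ of the one-loop term is bounded, whereas $Z=1/4g^2$ is large. Field rescaling changes logarithmic derivatives only by $O(g^2)$. We consider fields $\rho\ll\Lambda$ for which the flow is perturbative.

For $N_c>N_*$, the solution from the origin has $U,W\gg g^2$ at all such scales. Then $V_{\rm eff}$ is positive and increases with $\rho$, and no quark mass is generated.

For $N_c<N_*$, let $\rho_c$ be the scale of the crossing (14). Near it,

$$ZW=\frac{F_c}{16\pi^2}\ln\frac{\rho}{\rho_c}.$$

The large term $ZU_c\Delta$ aligns $\Omega$ with a unitary matrix, which a chiral rotation turns into the identity. This is a flat direction of the Gildener-Weinberg type [7]. Absorbing $\xi$ into the scale, the potential along it is

$$V_{\rm eff}=\frac{NF_c}{16\pi^2}\,\rho^4\left(\ln\frac\rho m-\frac14\right), \tag{17}$$

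with $m$ of order $\rho_c$. Its minimum is at $\Phi=m\mathbb 1$ and lies below the symmetric point.

The quarks thus acquire a common mass $m=gf_\pi$, and the $N^2$ pseudoscalars are Goldstone bosons. Equation (5) at $W=0$ gives the adjoint scalar mass. Equation (17), with the kinetic term $NZ(\partial\rho)^2$, gives the singlet mass:

$$m_8^2=4U_c\,m^2,\qquad m_\sigma^2=\frac{F_c\,g^2m^2}{2\pi^2}=\frac{(N^2-1)m_8^4-4NN_c\,m^4}{4\pi^2Nf_\pi^2}. \tag{18}$$

For the solution from the origin, $U_c$ is a pure number, independent of $g$ and $\Lambda$.

We now take $N=N_c=3$ and set $p=2U$, $z=-2V$, $\tau=12s$. The flow becomes

$$\dot p=1-p^2+pz,\qquad \dot z=\tfrac12(p-2z)^2+\tfrac16z^2 , \tag{19}$$

and the edge $W=0$ is the line $p=3z$. The Appendix shows that the solution from the origin meets this line at

$$1.158<p_c<1.18,\qquad \tau_c>2.18 . \tag{20}$$

Since $m_8^2=2p_cm^2$ and $m_\sigma^2=(8p_c^2-9)g^2m^2/3\pi^2$, we obtain

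$$1.52<\frac{m_8}m<1.54,\qquad 0.24<\frac{m_\sigma}{g\,m}<0.27 . \tag{21}$$

These bounds do not require the potential to vanish exactly at $\Lambda$. The Appendix proves them for all initial values $V=0$, $0\le U\le0.43$.

For the solution from the origin, $Z(\Lambda)/Z(m)=e^{-\tau_c}$. The gap equation (7) then fixes the generated scale through

$$0.88<\frac{3g^2}{2\pi^2}\ln\frac{\Lambda^2}{m^2}<1 . \tag{22}$$

At the crossing $v=-u/3$ and $u=2p_cg^2$, so the generated quartic Lagrangian is

$${\cal L}_{quartic}=-2p_c\,g^2\,{\rm Tr}\left(H^\dagger H-\tfrac13{\rm Tr}\,H^\dagger H\right)^2 . \tag{23}$$

Insert $H=f_\pi/2+\lambda^a(S^a+iP^a)/2$ and use $m_8^2=uf_\pi^2$. The terms cubic in the fields are

$${\cal L}_{cubic}=-\frac{m_8^2}{2f_\pi}\sum_{a=1}^8\ \sum_{b,c=0}^8 d^{abc}S^a(S^bS^c+P^bP^c). \tag{24}$$

This is the $d$-type pattern of [1], with the first index restricted to the octet and with the mass (21).

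## 5. The Z=0 Compositeness Condition

By (7), $Z$ vanishes at a finite scale, which corresponds to $s\to-\infty$. At leading-logarithmic order, a stable composite model favouring equal quark masses is therefore a solution of (8) that stays in $Q$ for all $s\le0$.

For $N_c<N_*$ there is no such solution, since the time spent in $Q$ is at most $s_{\max}$. Any solution that remains in $Q$ between $\Lambda$ and $\mu$ has

$$Z(\Lambda)/Z(\mu)\ge e^{-2(N_c+N)s_{\max}}>0 . \tag{25}$$

For $N_c>N_*$ there is exactly one. Such a solution lies in the triangle $\Sigma\le K$ at all times, so letting $s'\to-\infty$ in (15) gives $X\equiv X_*$.

In this second case, symmetry breaking requires a negative meson mass term. That term shifts all the squared masses (5) equally, and the vacuum condition sets the pseudoscalar masses to zero. Hence

$$m_8^2=4U_*m^2,\qquad m_\sigma^2=4W_*m^2 .$$

Equation (13a) gives $W_*<U_*$. Also $U_*<1$, because $F_U\ge A-2N>0$ for $U\ge1$. Therefore

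$$0<m_\sigma<m_8<2m . \tag{26}$$

Expanding $F(X_*)=0$ at large $N_c$ gives

$$U_*=1-\frac{3N}{N_c}+O(N_c^{-2}),\qquad W_*=1-\frac{9N}{N_c}+O(N_c^{-2}). \tag{27}$$

The degenerate NJL nonet is recovered as $N_c\to\infty$. For three flavours, however, this branch ends at $N_c\approx4.79$, where $W_*$ vanishes. The three-colour vacuum of Section 4 does not lie on it.

## 6. Dynamically Induced Mixing Of Scalar Meson States

Quark loops alone generate no double-trace coupling. Meson loops do: by (19), $V$ is negative for every $\tau>0$. This coupling mixes the nonstrange and strange scalars.

Keep $N=N_c=3$ and the pion massless, and add a strange source $-2h\,{\rm Re}\,\Phi_{33}$ to the potential. The source moves the vacuum to a scale with $0<\tau<\tau_c$, where $U,W>0$. To leading order these couplings are constant near the minimum.

Since ${\rm Re}\,\Phi_{33}$ cannot exceed the largest singular value of $\Phi$, we may take $\Phi$ diagonal. The potential

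$$Z\Big[U\sum_i m_i^4+VT^2\Big]-2hm_s$$

is strictly convex in the variables $m_i^2$, so a stationary point with positive masses is the minimum. With $m_u=m_d=\hat m$ and $m_s=r\hat m$, stationarity requires

$$\frac VU=-\frac1{2+r^2},\qquad h=2ZU\hat m^3\,r(r^2-1). \tag{28}$$

Along the generated solution, $-V/U=z/p$ runs continuously from $0$ to $1/3$. Every $r>1$ is therefore realized for some $h$. The Goldberger-Treiman relations identify $r=2f_K/f_\pi-1$.

We now use the tree-level masses (5), which are standard [15]. Inserting (28) gives

$$m_{a_0}^2=4U\hat m^2,\qquad m_K^2=\tfrac12r(r-1)\,m_{a_0}^2,\qquad m_\kappa^2=\tfrac12r(r+1)\,m_{a_0}^2 . \tag{29}$$

In the basis $(\sigma_{NS},\sigma_S)$ the isoscalar mass matrix is

$$M^2=m_{a_0}^2\begin{pmatrix}\dfrac{r^2}{2+r^2}&-\dfrac{\sqrt2\,r}{2+r^2}\\[3mm]-\dfrac{\sqrt2\,r}{2+r^2}&\dfrac{3r^2-1}2-\dfrac{r^2}{2+r^2}\end{pmatrix}. \tag{30}$$

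Its trace and determinant give

$$m_\sigma^2+m_{f_0}^2=\frac{3r^2-1}2\,m_{a_0}^2,\qquad m_\sigma^2m_{f_0}^2=\frac{3r^2(r^2-1)}{2(r^2+2)}\,m_{a_0}^4 . \tag{31}$$

In the convention $|\sigma\rangle=\cos\phi_S|\sigma_{NS}\rangle-\sin\phi_S|\sigma_S\rangle$ of [1], the mixing angle is

$$\tan2\phi_S=-\frac{4\sqrt2\,r}{(3r^2-2)(r^2+1)} . \tag{32}$$

No scalar mass or width enters (32). As $r\to1$ it gives $\phi_S\to-35.3^\circ$, so $\sigma$ becomes the flavour singlet of Section 4.

The value $r=1.44$ used in [1] gives $\phi_S\approx-16^\circ$. The fits there, which determine only the magnitude, range from $17^\circ$ to $23^\circ$. With $m_K=495$ MeV, equations (29) and (31) give

$$(m_\sigma,\,m_{a_0},\,m_\kappa,\,m_{f_0})\approx(0.53,\ 0.88,\ 1.17,\ 1.32)\ {\rm GeV}.$$

These numbers are an extrapolation, since they correspond to $g\gtrsim6$. The last two also lie well above the observed light $\kappa$ and $f_0$.

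There is no pseudoscalar counterpart of (32). The interaction (1) conserves the singlet axial charge, so meson loops cannot give the $\eta'$ a mass in the chiral limit. The $\eta$–$\eta'$ mixing of [1] needs the anomaly as a separate input.

## 7. Conclusion

We began with the vertex (1) and summed the leading logarithms of quark and meson loops for all $N\ge3$ and all $N_c$. At weak coupling, this vertex alone generates a chiral vacuum precisely when

$$N_c\le N+1\quad(N=3,4),\qquad N_c\le N\quad(N\ge5).$$

In that range, every initial potential with $U,W>0$ also leads to breaking. A stable $Z=0$ solution in $Q$ exists precisely in the complementary range. It is unique and approaches the NJL spectrum as $N_c\to\infty$.

For three colours and three flavours, the generated Lagrangian is (23) and (24). It has a massless pseudoscalar nonet, a light scalar singlet, and a scalar octet with

$$m_8=(1.53\pm0.01)\,m .$$

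A strange source then fixes the scalar mixing angle through (32).

The derivation is controlled only at weak coupling. It does not reach the physical value $g\approx3.6$, and it does not reproduce the relation $g=2\pi/\sqrt{N_c}$ of [1]. Every sufficiently small $g$ is allowed, and (22) relates it to the generated scale.

## Appendix

Here we prove (20) for the flow (19) in the wedge $p\ge3z$, starting from $z=0$ and $0\le p\le0.86$. Regard $\dot p$ and $\dot z$ as functions on the plane, and define

$$E_k=\dot p-k\dot z .$$

Note that $\dot z>0$ away from the origin.

*Upper bound.* At a point where $E_k=0$, differentiation along the flow gives

$$\dot E_k=\dot z\left[(1-k^2)\,p-k\left(\tfrac{10}3-2k\right)z\right]. \tag{A1}$$

For $k=0.7$ the bracket exceeds $0.51p-1.36z$, which is positive in the wedge. Initially $E_{0.7}=1-1.35p^2>0$, so $E_{0.7}$ stays positive up to and including the crossing.

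On the line $p=3z$ one has $\dot p=1-2p^2/3$ and $\dot z=2p^2/27$. Hence $p_c^2<27/19.4$, which gives $p_c<1.18$.

*Lower bound.* Consider the polygon that starts at $(z,p)=(0,0)$ and has the following further vertices. Here $k$ is the slope $dp/dz$ of the edge ending at each vertex, and the last column is rounded upwards.

| $z$ | $p$ | $k$ | $\dot p$ | $k\dot z$ |
|---|---|---|---|---|
| 0.1 | 0.64 | 6.4 | 0.6544 | 0.6302 |
| 0.2 | 0.90 | 2.6 | 0.3700 | 0.3424 |
| 0.3 | 1.06 | 1.6 | 0.1944 | 0.1933 |
| 0.35 | 1.12 | 1.2 | 0.1376 | 0.1304 |
| 0.386 | 1.158 | 19/18 | 0.106024 | 0.1049 |

Thus $E_k>0$ at the right end of each edge. It is also positive at the left end, because the slopes decrease and $E_k=1$ at the origin. Along an edge, $E_k$ is a quadratic in $z$ with leading coefficient

$$-k\left[\tfrac12(k-1)^2+\tfrac23\right]<0 .$$

It is therefore positive on the whole edge, and a solution cannot reach the polygon from above.

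The polygon is concave and has both ends on the line $p=3z$. The solution consequently meets that line only at $z>0.386$, which gives $p_c>1.158$.

*Crossing time.* In the wedge $\dot p\le1-2p^2/3$. The solution from the origin thus obeys

$$p\le\sqrt{3/2}\,\tanh\!\big(\sqrt{2/3}\,\tau\big). \tag{A2}$$

Together with $p_c>1.158$, this gives $\tau_c>2.18$.
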